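\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\begin{document}

\title{Marginal Scenarios with only Shannon-type Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A marginal scenario specifies which sets of random variables can be observed together. Fritz and Chaves determined the entropic inequalities of the cycle scenarios, found that all of them are Shannon-type, and asked which other scenarios share this property. We answer their question for all marginal scenarios. The property holds if and only if none of five explicit scenarios, each on at most six variables, occurs as a minor. Whenever it fails, the entropy cone of the scenario is not even semialgebraic. In particular, there are non-Shannon-type inequalities among the entropies of single variables and pairs precisely when there are at least five variables, and a bipartite Bell scenario has non-Shannon-type inequalities precisely when both parties have at least four measurements. We also show that the cycle inequalities alone solve the marginal problem for polymatroids exactly on the graphs without a $\K_4$ minor.
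\end{abstract}

\maketitle

\section{Introduction}

What do entropies reveal about random variables that can only be observed in small groups? The question has a combinatorial side and an information-theoretic side, which we describe in turn.

\subsection*{Observing two variables at a time}
Suppose that four sensors are attached to a machine, and that you can read any two of them at once, but never three. Sensors $1$ and $2$ deliver independent fair bits. Sensor $3$ delivers two bits of entropy, and it determines the reading of sensor $1$ or $2$ whenever it is read together with one of them. The same is true of sensor $4$. Finally, sensors $3$ and $4$ together deliver three bits. No joint distribution can account for these observations. If one existed, then the readings of $3$ and $4$ would both be functions of those of $1$ and $2$, which carry only two bits.

This is a \emph{marginal problem}~\cite{Vor} that is decided by entropies alone. The best known tests of this kind are the \emph{cycle inequalities}
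\begin{equation}\label{cycle}
H(A_{v_0}|A_{v_k})\le H(A_{v_0}|A_{v_1})+\dots+H(A_{v_{k-1}}|A_{v_k})
\end{equation}
of Braunstein and Caves~\cite{BC}. Fritz and Chaves~\cite[Prop.~5.1, Cor.~5.3]{FC} proved that if the observable pairs form a cycle, then every entropic inequality follows from~\eqref{cycle} and the inequalities for a single pair. The four sensors satisfy all of these, so other patterns of observation call for more. Further inequalities for particular patterns were obtained in~\cite{CLG,GGC}.

\subsection*{Non-Shannon-type inequalities}
An entropic inequality is \emph{Shannon-type} if it is a consequence of the non-negativity of conditional mutual information. For four variables, Zhang and Yeung~\cite{ZY98} found an inequality that is not, and Mat\'u\v{s}~\cite{Mat} showed that no finite list of linear inequalities is complete. Recently, Takahashi proved that the four-variable entropy cone is not semialgebraic; we rely on the account and the simplified distributions of Csirmaz~\cite{Csi}.

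These difficulties need not be visible in a given collection of marginals. Fritz and Chaves showed that they are invisible on cycles, but visible in a four-variable scenario $\M_{ZY}$. They asked for a characterization of the scenarios in which all entropic inequalities are Shannon-type, and in particular whether complete graphs are among them~\cite[Sec.~8, Problem~3]{FC}. Budroni, Miklin and Chaves~\cite{BMC} later used triangulations of a scenario to obtain outer bounds that can improve on the Shannon-type ones. The closest classification we know of is due to Ke and Chen~\cite{KC}, who use forbidden minors and linear representations to determine the Markov random fields for which Shannon-type inequalities suffice. Their graphs impose conditional independences and define faces of the polymatroid cone, whereas a marginal scenario defines a projection of it. We borrow their term \emph{Shannon-tight}.

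\subsection{Results and plan of the paper}
Section~\ref{scenarios} introduces minors of marginal scenarios and states our main result, theorem~\ref{main}, which solves the problem of Fritz and Chaves. After some linear algebra in section~\ref{linear}, we prove in sections~\ref{triple} and~\ref{prism} that two kinds of building blocks are Shannon-tight. This is the main part of the work. Section~\ref{obstructions} transfers the result of Takahashi and Csirmaz to five obstructions, and section~\ref{classification} shows that these two lists account for everything. In section~\ref{cycles} we determine how far the cycle inequalities reach by themselves. Some remaining questions are collected in section~\ref{open}.

\subsection{Notation and conventions}
Logarithms have base $2$, and $t_+=\max(t,0)$. Unions are written by juxtaposition. For a set function $f$ we put
\[
f(S|T)=f(ST)-f(T),\qquad I(R:S|T)=f(R|T)-f(R|ST),\qquad I(R:S)=I(R:S|\emptyset),
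\]
\[
I(a:b:c)=I(a:b)-I(a:b|c)=I(a:c)+I(b:c)-I(ab:c).
\]
The last quantity is symmetric in $a,b,c$.

\section{Marginal scenarios and their minors}\label{scenarios}

\subsection{Two cones}
A \emph{polymatroid} on a finite set $V$ is a monotone submodular function $f:2^V\to\R$ with $f(\emptyset)=0$. It is \emph{almost entropic} if it is a limit of functions $S\mapsto H(A_S)$, where $(A_v)_{v\in V}$ are finite-valued random variables. The polymatroids form a rational polyhedral cone, whose valid linear inequalities are the Shannon-type ones. The almost entropic polymatroids form a closed convex subcone~\cite{Yeu}.

Following~\cite{FC}, a \emph{marginal scenario} on $V$ is a family $\M\subseteq 2^V$ that is closed under taking subsets. We assume that it contains all singletons, and call its members of size one, two and three \emph{vertices}, \emph{edges} and \emph{triangles}. A \emph{graph} is a scenario without triangles; it may well contain $3$-cycles. A \emph{partial polymatroid} is a function on $\M$ that is a polymatroid on the subsets of each member of $\M$. It is \emph{non-contextual} if it extends to a polymatroid on $V$.

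Restricting the polymatroids and the almost entropic polymatroids to $\M$ gives convex cones $\Gamma^\M\supseteq E^\M$ in $\R^\M$. Both are closed, because $0\le f(S)\le\sum_v f(v)$.

\begin{defn}
The scenario $\M$ is \emph{Shannon-tight} if $E^\M=\Gamma^\M$. Equivalently, every valid linear inequality among the entropies $H(A_S)$, $S\in\M$, is Shannon-type.
\end{defn}

Every polymatroid satisfies $I(a:b:c)\le I(a:b)$, as well as
\begin{align}
f(T|W)&\le f(T|R)+f(T|S)+I(R:S|W),\label{S1}\\
I(u:S)+I(v:T)&\le I(u:v)+f(ST),\label{S2}\\
I(x:a)+I(x:b)-f(x)&\le I(x:c)+I(a:b|c).\label{S3}
\end{align}
The familiar inequality~\eqref{S1} follows from the identity
\[
f(T|RW)+f(T|SW)+I(R:S|W)-f(T|W)=I(R:S|TW)+f(T|RSW).
\]
Its instance $f(ST)\le f(ST|u)+f(ST|v)+I(u:v)$ implies~\eqref{S2}, and its instance $f(x|c)\le f(x|a)+f(x|b)+I(a:b|c)$ is~\eqref{S3}.

\subsection{The classification}

\begin{defn}
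A \emph{subscenario} of $\M$ is a scenario contained in $\M$, possibly on fewer vertices. To \emph{contract} an edge $vw\in\M$ is to replace $v$ by $w$ in every member of $\M$. A \emph{minor} arises by a sequence of these two operations.

If the vertex sets of $\M_1$ and $\M_2$ intersect in a set $S\in\M_1\cap\M_2$ with $|S|\le2$, then $\M_1\cup\M_2$ is a \emph{sum} of $\M_1$ and $\M_2$.
\end{defn}

We write $\K_n$ for the complete graph, $\K_{p,q}$ for the complete bipartite graph, and $\W_k$ for the wheel with $k$ spokes. There are two kinds of building blocks.
\begin{itemize}
\item For $r\ge0$, the scenario $\T_r$ is generated by a triangle $abc$ and the edges $x_ia$, $x_ib$, $x_ic$ for $i=1,\dots,r$.
\item The \emph{prism} $\PP$ is the graph consisting of two disjoint $3$-cycles joined by three disjoint edges, the \emph{rungs}.
\end{itemize}
There are five obstructions.
\[
\begin{array}{l|l|l}
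 &\text{maximal members}&\text{description}\\ \hline
\M_{ZY}& abc,\ abd,\ cd&\K_4\text{ with two triangles}\\
\W_4^{\triangle}& abd,\ bc,\ cd,\ ua,\ ub,\ uc&\W_4\text{ with one triangle}\\
\K_5&\text{all pairs from }a,b,c,d,u&\\
\W_5& ab,\ bc,\ bd,\ cd,\ ua,\ ub,\ uc,\ va,\ vb,\ vd&\text{the hub is }b\\
\PP^+& ab,\ bc,\ ad,\ cd,\ ua,\ ub,\ uc,\ va,\ vb,\ vd&\PP\text{ with the extra edge }ab
\end{array}
\]

\begin{thm}\label{main}
For a marginal scenario $\M$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\M$ is Shannon-tight.
\item[(b)] The cone $E^\M$ is semialgebraic.
\item[(c)] $\M$ has no minor isomorphic to $\M_{ZY}$, $\W_4^\triangle$, $\K_5$, $\W_5$ or $\PP^+$.
\item[(d)] $\M$ can be built from copies of $\PP$ and of the $\T_r$ by repeatedly forming sums and subscenarios.
\end{enumerate}
\end{thm}

The graph $\K_{p,q}$ is the Bell scenario in which two parties choose among $p$ and $q$ measurements.

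\begin{cor}
A graph is Shannon-tight if and only if it has no $\K_5$, $\W_5$ or $\PP^+$ minor. In particular, $\K_n$ is Shannon-tight if and only if $n\le4$, and $\K_{p,q}$ is Shannon-tight if and only if $\min(p,q)\le3$.
\end{cor}

\begin{proof}
Minors of graphs are graphs. We have $\K_4\subseteq\T_1$ and $\K_{3,q}\subseteq\T_q$, while contracting three disjoint edges of $\K_{4,4}$ gives $\K_5$.
\end{proof}

\section{Subspace arrangements}\label{linear}

We work over the algebraic closure of $\mathbb F_2$. An \emph{arrangement} is a family $(Y_v)_{v\in V}$ of subspaces of a finite-dimensional vector space, together with a positive integer $N$, its \emph{scale}. \emph{All dimensions, multiplicities and numbers of vectors are divided by $N$.} Replacing every space by its $k$-th power and $N$ by $kN$ changes no dimension. We do this without comment, so any finitely many rational numbers may be taken to be multiples of $1/N$. Likewise, direct sums produce all rational convex combinations of the dimension data of given arrangements.

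\begin{defn}
The scenario $\M$ is \emph{linear} if for every rational polymatroid $f$ on $V$ there is an arrangement with $\dim\sum_{v\in S}Y_v=f(S)$ for all $S\in\M$.
\end{defn}

\begin{lem}\label{basic}
Linear scenarios are Shannon-tight. Subscenarios and sums of linear scenarios are linear.
\end{lem}

\begin{proof}
An arrangement is defined over some finite field. Restricting a uniformly random linear form to the spaces $Y_v$ gives random variables whose entropies are proportional to the dimensions~\cite{HRSV}. Since $\Gamma^\M$ is generated by restrictions of rational polymatroids, the first claim follows.

For a subscenario on $V'\subseteq V$, extend a given $f$ to $V$ by $S\mapsto f(S\cap V')$. For a sum along $S$, take arrangements for the two parts at a common scale. A family of at most two subspaces, considered inside its span, is determined up to isomorphism by the dimensions of its members and of their sum. We can therefore \emph{glue} the two arrangements: take the direct sum of the ambient spaces and identify the two copies of $\sum_{v\in S}Y_v$. Both ambient spaces embed in the quotient.
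\end{proof}

It is easier to make each intersection large enough or small enough than to give it an exact dimension. The next observation shows that this suffices, as long as all choices of ``large'' and ``small'' can be handled.

\begin{lem}\label{orthant}
Let $C\subseteq\Q^k$ be closed under rational convex combinations, and let $p\in\Q^k$. Suppose that for every $\sigma\in\{\pm1\}^k$ there is $q\in C$ with $\sigma_i(q_i-p_i)\ge0$ for all $i$. Then $p\in C$.
\end{lem}

\begin{proof}
Fix the first $k-1$ signs. The points belonging to the two values of $\sigma_k$ have a rational convex combination with last coordinate $p_k$, and it still satisfies the first $k-1$ conditions. Apply induction to $\{q\in C:q_k=p_k\}$.
\end{proof}

Fix a rational polymatroid $f$. A \emph{signing} of a set of edges declares each of them positive or negative. An arrangement \emph{obeys} the signing if $\dim Y_v=f(v)$ for all $v$, and
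\[
\dim(Y_v\cap Y_w)\ge I(v:w)\ \text{ for positive }vw,\qquad \dim(Y_v\cap Y_w)\le I(v:w)\ \text{ for negative }vw.
\]
When adding a space $Y_x$ to an arrangement, it is enough to achieve $\dim Y_x\le f(x)$. Indeed, enlarging $Y_x$ by a new direct summand of the ambient space changes none of its intersections with the other spaces.

We use two classical facts. The first is Rado's theorem~\cite{Rad} on independent transversals, in its defect form. If $n_i$ generic vectors are chosen in each of finitely many subspaces $F_i$, then the number of vectors exceeds the dimension of their span by
\begin{equation}\label{rado}
\max_J\Bigl(\sum_{i\in J}n_i-\dim\sum_{i\in J}F_i\Bigr),
\end{equation}
where $J$ runs over all sets of indices. Consequently, if the vectors are divided into two groups with spans $Y$ and $Y'$, then $\dim(Y\cap Y')$ is at most~\eqref{rado}.

The second is the classification of triples of subspaces, the case $D_4$ of~\cite{Gab}. Inside its span, every triple $(Y_a,Y_b,Y_c)$ is a direct sum of blocks of eight kinds. For $\emptyset\ne S\subseteq abc$, an \emph{$S$-block} is a line that belongs to exactly those $Y_i$ with $i\in S$. A \emph{planar block} consists of three distinct lines in a plane. We say that a triple has \emph{type} $(f,m)$ if its sums have the dimensions prescribed by $f$ and $\dim(Y_a\cap Y_b\cap Y_c)=m$.

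\begin{lem}\label{three}
Let $m$ be rational with $I(a:b:c)_+\le m\le\min\{I(a:b),I(a:c),I(b:c)\}$. Then there is a triple of type $(f,m)$, and any two such triples of the same scale are isomorphic inside their spans.
\end{lem}

\begin{proof}
Counting dimensions shows that the $a$-blocks, $ab$-blocks, $abc$-blocks and planar blocks must have the multiplicities
\[
f(a|bc),\qquad I(a:b)-m,\qquad m,\qquad m-I(a:b:c),
\]
and symmetrically for the others. These eight numbers are non-negative, and they determine $m$ and the values of $f$ on the subsets of $abc$.
\end{proof}

\section{A triangle with any number of neighbours}\label{triple}

Given a triple of type $(f,m)$, we want to add a space for a further vertex $x$. Let $i,j$ be distinct elements of $abc$. We call a rational number $s$ \emph{admissible} for $(x;i,j)$ if
\[
\bigl(I(x:i)+I(x:j)-f(x)\bigr)_+\le s\le I(x:i:j)_+ .
\]
Such an $s$ is at most each of $I(x:i)$, $I(x:j)$ and $I(i:j)$. Let $Y_x(s)$ be spanned by
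\[
s\text{ generic vectors of }Y_i\cap Y_j,\qquad I(x:i)-s\text{ of }Y_i,\qquad I(x:j)-s\text{ of }Y_j.
\]
By~\eqref{rado}, the first group together with either of the others is linearly independent. Hence
\begin{equation}\label{Ys}
\dim Y_x(s)\le f(x),\qquad \dim(Y_x(s)\cap Y_i)\ge I(x:i),\qquad \dim(Y_x(s)\cap Y_j)\ge I(x:j).
\end{equation}
When these vectors enter~\eqref{rado}, we may assume that $J$ contains the first group whenever it contains one of the others. This leaves five choices for the space $F$ and the number $n(F)$ of vectors that they contribute:
\begin{equation}\label{five}
\begin{array}{c|ccccc}
F&0&Y_i\cap Y_j&Y_i&Y_j&Y_i+Y_j\\ \hline
n(F)&0&s&I(x:i)&I(x:j)&I(x:i)+I(x:j)-s.
\end{array}
\end{equation}

A polymatroid does not come with a value of $m$, and we must find one value that serves all the vertices $x_i$ of $\T_r$. For a vertex $z$, put
\[
\kappa(z)=f(z)-f(z|a)-f(z|b)-f(z|c).
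\]
For subspaces this would be a lower bound on $m$. By~\eqref{S1}, $\kappa(z)$ is at most each of $I(a:b)$, $I(a:c)$ and $I(b:c)$. Two further instances of~\eqref{S1} are $f(z)\le f(z|x)+f(z|c)+I(x:c)$ and $f(z|x)\le f(z|a)+f(z|b)+I(a:b|x)$. Their sum gives
\begin{equation}\label{kappa}
\kappa(z)\le I(a:b|x)+I(x:c)\qquad\text{for all }x,z.
\end{equation}

\begin{lem}\label{one}
Let $Z$ be a set of vertices, possibly empty, and let $m$ be the largest of the numbers $0$, $I(a:b:c)$ and $\kappa(z)$, $z\in Z$. Consider a signing of $xa,xb,xc$, and assume that some edge is negative or that $x\in Z$. Then a triple of type $(f,m)$ can be extended by a space $Y_x$ so as to obey the signing.
\end{lem}

\begin{proof}
Write $\alpha,\beta,\gamma$ for $I(x:a),I(x:b),I(x:c)$. Up to symmetry there are three cases.

\smallskip\noindent\textbf{Case 1:} $xb$ and $xc$ are negative. Let $Y_x$ be spanned by $\alpha$ generic vectors of $Y_a$. Then $\dim Y_x=\dim(Y_x\cap Y_a)=\alpha\le f(x)$. By~\eqref{rado} and~\eqref{S2},
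\[
\dim(Y_x\cap Y_b)\le(\alpha-f(a|b))_+\le\beta,
\]
and likewise for $c$. Note that this uses only the dimensions of $Y_a,Y_b,Y_c$ and of their pairwise sums.

\smallskip\noindent\textbf{Case 2:} only $xc$ is negative. Put
\[
s=\max\{0,\ \alpha+\beta-f(x),\ \alpha+\beta-\gamma-f(ab|c)\}.
\]
This is admissible for $(x;a,b)$, because $I(x:a:b)=\alpha+\beta-I(x:ab)$, and $I(x:ab)$ is at most $f(x)$ and at most $\gamma+f(ab|c)$. Take $Y_x=Y_x(s)$. Regarding $Y_c$ as spanned by $f(c)$ generic vectors, we obtain from~\eqref{rado} and~\eqref{five}
\[
\dim(Y_x\cap Y_c)\le\max\{0,\ s+m-I(a:b),\ \alpha-f(a|c),\ \beta-f(b|c),\ \alpha+\beta-s-f(ab|c)\}.
\]
The last three terms are at most $\gamma$, by~\eqref{S2} and the choice of $s$. In view of~\eqref{Ys}, it remains to prove
\begin{equation}\label{goal}
s+m\le I(a:b)+\gamma.
\end{equation}
This is clear if $s=0$ or $m=0$. So let $s>0$, which implies $s\le I(a:b)-I(a:b|x)$. If $m=\kappa(z)$, then~\eqref{goal} follows from~\eqref{kappa}. If $m=I(a:b:c)$, then~\eqref{goal} says that $s\le\gamma+I(a:b|c)$. For $s=\alpha+\beta-f(x)$ this is~\eqref{S3}. For $s=\alpha+\beta-\gamma-f(ab|c)$ it is the sum of $\alpha-f(a|c)\le\gamma$ and $\beta-f(b|c)\le\gamma$.

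\smallskip\noindent\textbf{Case 3:} all three edges are positive, so that $m\ge\kappa(x)$. Consider the spaces $Y$ that are direct sums of one subspace from each block of the triple. We allow zero, the whole block, and in a planar block also any of its three lines. As the scale varies, the vectors
\[
\bigl(\dim(Y\cap Y_a),\ \dim(Y\cap Y_b),\ \dim(Y\cap Y_c),\ -\dim Y\bigr)
\]
are the rational points of a rational polytope $Q$, a Minkowski sum over the eight kinds of blocks. We need a point of $Q$ that is coordinatewise at least $(\alpha,\beta,\gamma,-f(x))$; there is then also a rational one. By the separation theorem, it suffices to show that the support function $\phi$ of $Q$ satisfies
\begin{equation}\label{support}
\phi(\lambda,\mu)\ge\lambda_a\alpha+\lambda_b\beta+\lambda_c\gamma-\mu f(x)\qquad\text{for all }(\lambda_a,\lambda_b,\lambda_c,\mu)\ge0.
\end{equation}

Write $\lambda(S)=\sum_{i\in S}\lambda_i$. An $S$-block contributes $(\lambda(S)-\mu)_+$ to $\phi$, and a planar block contributes
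\[
\max\{0,\ \lambda_a-\mu,\ \lambda_b-\mu,\ \lambda_c-\mu,\ \lambda(abc)-2\mu\}.
\]
This maximum equals $\lambda_i-\mu$ if $\lambda_i\ge\mu\ge\lambda(abc\setminus i)$ for some $i$, and $(\lambda(abc)-2\mu)_+$ otherwise. Hence the hyperplanes $\lambda(S)=\mu$ and $\lambda(abc)=2\mu$ cut the non-negative orthant into cones on which $\phi$ is linear. We only have to check~\eqref{support} on the extreme rays of these cones.

On such a ray with $\mu=0$, we may take $\lambda$ to be a unit vector $e_i$. If $\mu=1$, then $\lambda$ solves three independent equations of the form $\lambda_i=0$, $\lambda(S)=1$ or $\lambda(abc)=2$. Their determinant is $\pm1$, unless they are the three equations with $|S|=2$, in which case $\lambda=(\frac12,\frac12,\frac12)$. If an integral solution has a coordinate $\lambda_i\ge2$, then this coordinate occurs in the equation $\lambda(abc)=2$, so $\lambda=2e_i$. Three checks remain.
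\begin{itemize}
\item Let $\lambda$ be the indicator of a set $S$, possibly empty, and $\mu=1$. The space $Y=\sum_{i\in S}Y_i$ gives $\phi\ge\sum_{i\in S}f(i)-f(S)$. Now~\eqref{support} follows from $f(S)\le f(x)+\sum_{i\in S}f(i|x)$.
\item Let $(\lambda,\mu)$ be $(e_i,0)$ or $(2e_i,1)$. The space $Y=Y_i$ gives $\phi\ge f(i)$, while the right side of~\eqref{support} is at most $I(x:i)$.
\item Let $\lambda=(\frac12,\frac12,\frac12)$ and $\mu=1$. The space $Y=Y_a\cap Y_b\cap Y_c$ gives $\phi\ge m/2$, while the right side of~\eqref{support} equals $\kappa(x)/2$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{Tr}
Every $\T_r$ is linear.
\end{prop}

\begin{proof}
Define $m$ as in lemma~\ref{one}, with $Z=\{x_1,\dots,x_r\}$. For $x\in Z$, consider all arrangements $(Y_a,Y_b,Y_c,Y_x)$ in which the first three spaces have type $(f,m)$ and $\dim Y_x=f(x)$. Their vectors $(\dim(Y_x\cap Y_i))_{i\in abc}$ form a set that is closed under rational convex combinations. By lemmas~\ref{one} and~\ref{orthant}, it contains $(I(x:i))_{i\in abc}$. By lemma~\ref{three}, the resulting $r$ arrangements can all be glued to one triple of type $(f,m)$.
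\end{proof}

\section{The prism}\label{prism}

The prism needs two more constructions. The first adds two adjacent vertices to a triple.

\begin{lem}\label{two}
Let $m=I(a:b:c)_+$. Declare $ua,uc,vb,vc$ positive and $uv$ negative. Then a triple of type $(f,m)$ can be extended by spaces $Y_u,Y_v$ so as to obey this signing.
\end{lem}

\begin{proof}
A prime denotes the effect of exchanging $u$ with $v$ and $a$ with $b$. Put
\[
\alpha=I(u:a),\quad\gamma=I(u:c),\quad\alpha'=I(v:b),\quad\gamma'=I(v:c),\quad\eps=I(u:v).
\]
We take $Y_u=Y_u(s)$ and $Y_v=Y_v(s')$, with $s$ admissible for $(u;a,c)$ and $s'$ admissible for $(v;b,c)$, all vectors being jointly generic. By~\eqref{Ys} and~\eqref{rado}, it is enough to arrange that
\begin{equation}\label{FF}
n(F)+n'(F')\le\eps+\dim(F+F')
\end{equation}
for the $25$ pairs $(F,F')$ provided by~\eqref{five}.

For $F\in\{0,Y_a,Y_c\}$ and $F'\in\{0,Y_b,Y_c\}$, this is~\eqref{S2}. For $(Y_a\cap Y_c,0)$ it follows from admissibility. If $F'$ is $Y_c$ or $Y_b+Y_c$, then the conditions with $F=0$ and $F=Y_a\cap Y_c$ follow from the one with $F=Y_c$. Up to symmetry, five pairs remain:
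\[
\begin{array}{ll}
(Y_a+Y_c,\ Y_c):& s\ge l_2:=\alpha+\gamma+\gamma'-\eps-f(ac),\\[2pt]
(Y_a+Y_c,\ Y_b):& s\ge l_3:=\alpha+\gamma+\alpha'-\eps-f(abc),\\[2pt]
(Y_a\cap Y_c,\ Y_b):& s\le h:=\eps+f(b)-\alpha'+I(a:c)-m,\\[2pt]
(Y_a+Y_c,\ Y_b+Y_c):& s+s'\ge L:=\alpha+\gamma+\alpha'+\gamma'-\eps-f(abc),\\[2pt]
(Y_a\cap Y_c,\ Y_b\cap Y_c):\quad& s+s'\le R:=\eps+I(a:c)+I(b:c)-m.
\end{array}
\]
Put $l_1=\alpha+\gamma-f(u)$, $l=\max\{0,l_1,l_2,l_3\}$ and $s_0=I(u:a:c)_+$. Including admissibility, the system to be solved is
\begin{equation}\label{system}
l\le s\le\min(s_0,h),\qquad l'\le s'\le\min(s_0',h'),\qquad L\le s+s'\le R.
\end{equation}
From $\alpha+\gamma-s_0\le I(u:ac)\le f(u)$, its primed version and~\eqref{S2}, we get
\begin{equation}\label{s0}
l\le s_0,\qquad l'\le s_0',\qquad L\le s_0+s_0'.
\end{equation}
If $m=0$, then $(s_0,s_0')$ is a solution, since $s_0\le I(a:c)\le h$ and $s_0'\le I(b:c)\le h'$.

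Now let $m=I(a:b:c)$, so that
\[
h=\eps+f(b)-\alpha'+I(a:c|b),\qquad R=\eps+I(ab:c).
\]
By~\eqref{S2}, the numbers
\[
\delta_1=\eps+f(ab)-\alpha-\alpha',\qquad\delta_2=\eps+f(c)-\gamma-\gamma',\qquad\delta_3=\eps+f(bc)-\gamma-\alpha'
\]
are non-negative. Expanding the definitions gives
\begin{gather}
h-l_2=\delta_1+\delta_2+I(a:b|c),\qquad h-l_3=\delta_1+\delta_3,\label{id1}\\
l_2+h'=l_2'+h=L+\delta_1=R-\delta_2.\label{id2}
\end{gather}
In particular, $L\le R$. We establish three further inequalities.

First, $l\le h$, and symmetrically $l'\le h'$. For $l_2$ and $l_3$ use~\eqref{id1}. By~\eqref{S3} and~\eqref{S2}, we also have $\max(0,l_1)\le I(u:b)+I(a:c|b)\le h$.

Second, $L\le\min(s_0,h)+\min(s_0',h')$. If the minima are $s_0$ and $s_0'$, this is in~\eqref{s0}. Otherwise we may assume that the first one is $h$. The second is at least $l'\ge l_2'$, and~\eqref{id2} applies.

Third, $l+l'\le R$. If $l=0$, use $l'\le s_0'\le I(b:c)\le R$. If $l=l_2$, use $l'\le h'$ and~\eqref{id2}. If $l=l_3$, use $l'\le s_0'\le\gamma'$ and $l_3+\gamma'=L$. By symmetry, only the case $l=l_1$, $l'=l_1'$ is left. There,~\eqref{S1} gives
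\begin{align*}
l_1+l_1'&=f(u)+f(v)-f(u|a)-f(v|b)-f(u|c)-f(v|c)\\
&\le\eps+f(uv)-f(uv|ab)-f(uv|c)\le\eps+I(ab:c)=R.
\end{align*}

Thus the intervals for $s$ and $s'$ in~\eqref{system} are non-empty, and their sum meets $[L,R]$. All endpoints are rational, so~\eqref{system} has a rational solution.
\end{proof}

The second construction represents the vertices by intervals on a line.

\begin{lem}\label{interval}
Consider a signing of all edges of a graph. Suppose that the negative edges can be oriented so that no cycle, whichever way it is traversed, passes two of them in their forward direction. Then some arrangement obeys the signing.
\end{lem}

\begin{proof}
We look for rational numbers $t_v$ such that
\begin{align*}
t_w-t_v&\le f(v|w)&&\text{for every positive edge $vw$, in both orders},\\
t_v-t_w&\le-f(v|w)&&\text{for every negative edge oriented from $v$ to $w$}.
\end{align*}
Read a constraint $t_j-t_i\le\ell$ as an arc of length $\ell$ from $i$ to $j$. The system is solvable provided that no simple directed cycle has negative length. By hypothesis, such a cycle uses at most one negative edge. Its length is therefore non-negative, by the cycle inequality~\eqref{cycle} for $f$.

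Let $Y_v$ be spanned by the basis vectors indexed by the multiples of $1/N$ in $(t_v,t_v+f(v)]$. Then
\[
\dim(Y_v\cap Y_w)=\bigl(\min\{f(v),\ f(w),\ f(v)+t_v-t_w,\ f(w)+t_w-t_v\}\bigr)_+ .
\]
This is at least $I(v:w)$ on positive edges and at most $I(v:w)$ on negative ones.
\end{proof}

\begin{prop}\label{Pr}
The prism is linear.
\end{prop}

\begin{proof}
By lemma~\ref{orthant}, it suffices to obey each signing of the nine edges.

\smallskip\noindent\textbf{Case 1:} some vertex $x$ lies on at least two negative edges. Deleting $x$ and joining its three neighbours by edges gives $\W_4$, which is a subscenario of $\T_2$. Represent $f$ on it by proposition~\ref{Tr}, and add $Y_x$ as in case~1 of lemma~\ref{one}.

\smallskip\noindent\textbf{Case 2:} all negative edges are rungs. Orient them from the first $3$-cycle to the second. A cycle uses either no rung, or two rungs in opposite directions, so lemma~\ref{interval} applies.

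\smallskip
Otherwise the negative edges are disjoint, and one of them lies on a $3$-cycle. Label the $3$-cycles $u,v,c$ and $a,b,x$, with rungs $ua,vb,cx$, so that $uv$ is negative. Then $ua,uc,vb,vc$ are positive.

\smallskip\noindent\textbf{Case 3:} $x$ lies on a negative edge. Take a triple $(Y_a,Y_b,Y_c)$ of type $(f,I(a:b:c)_+)$, which obeys either sign on $ab$. Add $Y_u,Y_v$ by lemma~\ref{two}, and $Y_x$ by lemma~\ref{one} with $Z=\emptyset$.

\smallskip\noindent\textbf{Case 4:} $x$ lies on no negative edge. Then the negative edges are $uv$ and possibly $ab$. Orient them from $u$ to $v$ and from $a$ to $b$. A cycle passing both of them forwards would contain disjoint paths from $v$ to $a$ and from $b$ to $u$. Each of these would have to visit $c$, which is impossible. So lemma~\ref{interval} applies again.
\end{proof}

\section{The five obstructions}\label{obstructions}

\begin{lem}\label{minor}
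If $E^\M$ is semialgebraic and $\mathcal N$ is a minor of $\M$, then $E^{\mathcal N}$ is semialgebraic.
\end{lem}

\begin{proof}
For a subscenario, $E^{\mathcal N}$ is a coordinate projection of $E^\M$. Suppose that $\mathcal N$ arises by contracting $vw$. If a polymatroid satisfies $f(v)=f(w)=f(vw)$, then replacing $v$ by $w$ in a set does not change its value. Conversely, an almost entropic polymatroid on $V\setminus v$ extends to one of this kind, by duplicating $w$. So $E^{\mathcal N}$ is a linear image of $\{f\in E^\M:f(v)=f(w)=f(vw)\}$. Linear images of semialgebraic sets are semialgebraic~\cite{BCR}.
\end{proof}

For a polymatroid on a set containing $a,b,c,d$, put
\begin{align*}
G&=I(a:b:c)+I(a:b:d)-I(a:b)-I(c:d),\\
C&=I(a:c|b)+I(b:c|a)+I(a:d|b)+I(b:d|a),\\
D&=f(a|b)+f(b|a).
\end{align*}
Here $G$ is the amount by which Ingleton's inequality is violated. We quote the two ingredients of the proof in~\cite{Csi}.
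\begin{enumerate}
\item[(i)] The inequalities of Dougherty, Freiling and Zeger~\cite[Thm.~10]{DFZ}, in the weakened form used in~\cite[Sec.~4.1]{Csi}, state that every almost entropic polymatroid satisfies
\[
(2^k-1)\,G\le I(a:b|c)+k2^{k-1}C\qquad\text{for all integers }k\ge1.
\]
\item[(ii)] By~\cite[Thm.~5, Claim~6, Cor.~7]{Csi}, for every odd $n\ge3$ there are four finite-valued random variables whose entropies satisfy
\[
f(a)=n,\qquad f(a|b)=f(b|a)=\log n,\qquad G=\log n-O(\sqrt{\log n}).
\]
\end{enumerate}
Of the five obstructions, only $\M_{ZY}$ contains all the sets that occur in $G$ and $C$. We will bound these quantities by observable ones, losing so little on the distributions in~(ii) that the argument of~\cite{Csi} still goes through.

\begin{prop}\label{bad}
For each of the five obstructions $\M$, the cone $E^\M$ is not semialgebraic.
\end{prop}

\begin{proof}
We first eliminate $C$. By~\eqref{S2}, $I(a:c)+I(a:d)\le f(a)+I(c:d)$, and similarly for $b$. Hence
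\begin{equation}\label{CD}
C=I(a:c)+I(a:d)+I(b:c)+I(b:d)-2I(a:b:c)-2I(a:b:d)\le D-2G.
\end{equation}

Next we bound $G$ from below. Since $I(ij:z)\le I(w:z)+f(i|w)+f(j|w)$, every polymatroid satisfies
\[
I(i:j:z)\ge B_w(ij;z):=I(i:z)+I(j:z)-I(w:z)-f(i|w)-f(j|w).
\]
For random variables with $A_w=(A_i,A_j)$, equality holds. Let $J$ be obtained from $G$ by the following replacements.
\[
\begin{array}{l|l|l|l}
\M&\text{for }I(a:b:c)&\text{for }I(a:b:d)&\text{equality holds if}\\ \hline
\M_{ZY}&I(a:b:c)&I(a:b:d)&\\
\W_4^\triangle&B_u(ac;b)&I(a:b:d)&A_u=(A_a,A_c)\\
\K_5&B_u(ab;c)&B_u(ab;d)&A_u=(A_a,A_b)\\
\W_5&B_u(ac;b)&B_v(ad;b)&A_u=(A_a,A_c),\ A_v=(A_a,A_d)\\
\PP^+&B_u(ac;b)&B_v(bd;a)&A_u=(A_a,A_c),\ A_v=(A_b,A_d)
\end{array}
\]
In each row, $J$ and $D$ involve only members of $\M$, and $J\le G$. Moreover, any four random variables can be supplemented so that $J=G$. From~(i) and~\eqref{CD} we obtain, on all of $E^\M$,
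\begin{equation}\label{family}
(2^k-1)\,J\le f(a)+k2^{k-1}(D-2J)\qquad(k\ge1).
\end{equation}

Suppose that $E^\M$ is semialgebraic. Then so is the plane set
\[
\Psi=\bigl\{\bigl(J,\ (D-2J)/J\bigr): f\in E^\M,\ f(a)=1,\ 0<J\le1\bigr\}.
\]
Let $(x,y)\in\Psi$ and $k=\lceil\log(4/x)\rceil$. Then $(2^k-1)x-1\ge2^{k-1}x$, so~\eqref{family} gives
\begin{equation}\label{logbound}
y\ge\frac1k\ge\frac1{3+\log(1/x)}.
\end{equation}
On the other hand, supplementing the variables in~(ii) and dividing their entropies by $n$ gives points of $\Psi$ that tend to $(0,0)$. By the curve selection lemma~\cite[Prop.~8.1.13]{BCR}, there is a real analytic arc $(x(t),y(t))$ with $x(0)=y(0)=0$ that lies in $\Psi$ for small $t>0$. Along it, $y(t)=O(t)$ and $\log(1/x(t))=O(\log(1/t))$. This contradicts~\eqref{logbound}.
\end{proof}

\begin{ex}
For $\K_5$ and $k=2$, inequality~\eqref{family} reads $11J\le f(a)+4f(a|b)+4f(b|a)$, with
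\[
J=\sum_{z\in\{c,d\}}\bigl(I(a:z)+I(b:z)-I(u:z)\bigr)-I(a:b)-I(c:d)-2f(a|u)-2f(b|u).
\]
Only single variables and pairs occur in it. To see directly that it is not Shannon-type, take the V\'amos polymatroid on $abcd$. Its value is $2$ on singletons, $3$ on the pairs other than $cd$, and $4$ on all remaining non-empty sets. Extend it by letting $u$ stand for $ab$. Then $J=1$, and the inequality would say $11\le10$.
\end{ex}

\section{Proof of the classification}\label{classification}

We need one fact from graph theory; see~\cite{DL} for a survey of such results.

\begin{lem}\label{dirac}
A $3$-connected graph without a $\PP^+$ minor is $\PP$, $\K_5$, $\K_5$ minus an edge, a wheel, or $\K_{3,r}$ with $r\ge3$ and up to three edges added within a class of size three.
\end{lem}

\begin{proof}
By a theorem of Dirac~\cite{Dir}, the listed graphs other than $\PP$ are the $3$-connected graphs without a prism minor. By Seymour's splitter theorem~\cite{Sey}, a $3$-connected graph with $\PP$ as a proper minor has a $3$-connected minor that arises from $\PP$ by adding an edge or by splitting a vertex of degree at least four. The prism has no such vertex, and every way of adding an edge gives $\PP^+$.
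\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Propositions~\ref{Tr} and~\ref{Pr} and lemma~\ref{basic} show that (d) implies (a). Since $\Gamma^\M$ is polyhedral, (a) implies (b). Lemma~\ref{minor} and proposition~\ref{bad} show that (b) implies (c).

We deduce (d) from (c) by induction on $|V|$. If $|V|\le3$, then $\M$ is a subscenario of $\T_0$. Otherwise let $\mathcal G$ be the graph formed by the vertices and edges of $\M$.

Suppose that $\mathcal G$ is not $3$-connected, and let $S$ be a separating set of minimum size, so that $|S|\le2$. Write $V=V_1\cup V_2$ with proper subsets $V_i$, such that $V_1\cap V_2=S$ and no edge joins $V_1\setminus S$ to $V_2\setminus S$. Every member of $\M$ lies in $V_1$ or in $V_2$. Thus $\M$ is a subscenario of the sum of the scenarios $\M_i=(\M\cap2^{V_i})\cup\{S\}$. Each $\M_i$ is a minor of $\M$. Indeed, if $|S|=2$, then by minimality the vertices of $S$ are joined by a path through the other side, and this path can be contracted to an edge. The induction hypothesis applies to $\M_1$ and $\M_2$.

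Now let $\mathcal G$ be $3$-connected. No member of $\M$ has four elements, since $\M$ would then contain $\M_{ZY}$. The graph $\mathcal G$ is neither $\K_5$ nor a wheel with five or more spokes. Lemma~\ref{dirac} leaves four cases.

\smallskip\noindent\textbf{Case 1:} $\mathcal G=\W_3=\K_4$. Two triangles would give $\M_{ZY}$. So $\M$ has at most one, and it is a subscenario of $\T_1$.

\smallskip\noindent\textbf{Case 2:} $\mathcal G=\W_4$. A triangle would give $\W_4^\triangle$. So $\M=\W_4$, a subscenario of $\T_2$.

\smallskip\noindent\textbf{Case 3:} $\mathcal G=\PP$. If $\M$ had a triangle, then contracting a rung would give a scenario containing $\W_4^\triangle$. So $\M=\PP$.

\smallskip\noindent\textbf{Case 4:} $\mathcal G$ consists of all edges between $\{a,b,c\}$ and $\{x_1,\dots,x_r\}$ and some edges among $a,b,c$, where either $r\ge3$, or $r=2$ and all of $ab,ac,bc$ are present. Suppose that $\M$ has a triangle other than $abc$, say $abx_1$. If $r\ge3$, contract $x_3$ into $c$, so that $ac$ is an edge in either case. The hub $a$ and the rim $x_1,b,x_2,c$ now give $\W_4^\triangle$, contrary to~(c). Hence $\M$ is a subscenario of $\T_r$.
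\end{proof}

\section{The reach of the cycle inequalities}\label{cycles}

Cycles have two properties beyond Shannon-tightness: the inequalities~\eqref{cycle} suffice, and no limits of distributions are needed. We now find the exact range of both. The positive part below is a statement about intersections of sets, and as such a counterpart of the descriptions of cut polytopes and Boolean quadric polytopes by cycle inequalities~\cite{BM,Pad}.

\begin{prop}\label{sp}
\begin{enumerate}
\item[(a)] The inequalities~\eqref{cycle}, taken over all cycles of a graph, characterize its non-contextual partial polymatroids if and only if the graph has no $\K_4$ minor.
\item[(b)] Every non-contextual partial polymatroid on a scenario $\M$ is given by the entropies of a joint distribution if and only if $\M$ is a graph without a $\K_4$ minor.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be a partial polymatroid that satisfies the cycle inequalities on a graph without a $\K_4$ minor. We construct a joint distribution for it, which proves both ``if'' statements. We may assume $|V|\ge2$.

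Add a vertex $o$ adjacent to all others, with $f(o)=0$ and $f(ov)=f(v)$. Give the step from $v$ to a neighbour $w$ the length $f(v|w)$, and let $\rho(v,w)$ be the length of a shortest path. Reversing paths shows that $\rho(v,w)-\rho(w,v)=f(v)-f(w)$. As $\rho(o,v)=0$, we get $\rho(v,o)=f(v)$ and $0\le\rho(v,w)\le f(v)$. For an original edge $vw$ we have $\rho(v,w)=f(v|w)$: paths through $o$ have length at least $f(v)$, and the others are covered by~\eqref{cycle}. Hence $f(vw):=f(w)+\rho(v,w)$ extends $f$ to a partial polymatroid on the complete graph that satisfies~\eqref{cycle}.

A graph without a $\K_4$ minor is a spanning subgraph of one that is grown from an edge by repeatedly joining a new vertex $x$ to both ends of an existing edge $ab$~\cite[Prop.~7.3.1]{Die}. Along this construction we choose sets $\Omega_v\subseteq\R$ of Lebesgue measure $f(v)$, such that $\Omega_v\cap\Omega_w$ has measure $I(v:w)$ for every edge $vw$. This is possible for the first edge. For a new vertex, put $s=\min\{I(x:a),I(x:b),I(a:b)\}$, and compose $\Omega_x$ of pieces of measures
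\[
s,\qquad I(x:a)-s,\qquad I(x:b)-s,\qquad f(x)-I(x:a)-I(x:b)+s,
\]
taken from $\Omega_a\cap\Omega_b$, $\Omega_a\setminus\Omega_b$, $\Omega_b\setminus\Omega_a$ and the complement of $\Omega_a\cup\Omega_b$. For each of the three possible values of $s$, the inequalities for pairs and for the $3$-cycle $x,a,b$ show that these numbers are non-negative, and that the first three are at most $I(a:b)$, $f(a|b)$ and $f(b|a)$. So the pieces exist. Finally, give each atom of the Venn diagram inside $\bigcup_v\Omega_v$ an independent random variable whose entropy is the measure of that atom. Let $A_v$ collect the variables of the atoms in $\Omega_v$.

For the converse in (a), consider the sensors of the introduction. They define a partial polymatroid $g$ on $\K_4$ with $g(1)=g(2)=1$, $g(3)=g(4)=2$, $g(34)=3$, and value $2$ on the other edges. We have $g(i|j)=0$ for $i\in\{1,2\}$ and $j\in\{3,4\}$, and $g(i|j)=1$ for all other $i\ne j$. So~\eqref{cycle} holds. An extension to a polymatroid would have $g(123)=g(124)=g(12)=2$, and hence $g(34)\le2$, so none exists.

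Given a graph with a $\K_4$ minor, choose a map $\pi:V\to\{1,2,3,4\}$ that equals $i$ on the $i$-th connected branch set. Then $S\mapsto g(\pi(S))$ is a partial polymatroid satisfying~\eqref{cycle}. In any extension of it to a polymatroid, the vertices of a branch set determine each other. Choosing one vertex from each would extend $g$, a contradiction.

The property in (b) passes to minors, by the constructions in the proof of lemma~\ref{minor}. It therefore suffices to refute it for $\T_0$ and $\K_4$. Let $f(S)=\frac12\min(|S|,2)$ on $abc$, and for $\K_4$ let the fourth vertex stand for $abc$. In either scenario, a distribution with these entropies has pairwise independent $A_a,A_b,A_c$ of joint entropy $1$, so any two of them determine the third. We conclude as in~\cite{ZY97}. On the support, $p(i)p(j)=p(i,j,k)=p(i)p(k)$. Every pair $(j,k)$ of values of $A_b$ and $A_c$ occurs, so $A_b$ is uniform. This is incompatible with $H(A_b)=\frac12$.
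\end{proof}

\section{Open problems}\label{open}

\begin{enumerate}
\item Our proofs show that $E^\M=\Gamma^\M$ for the prism and for the graphs $\K_{3,q}$ without listing the facets of these cones. Is there a description of the facets that is as transparent as~\eqref{cycle}?
\item Lemma~\ref{orthant} may increase the scale. Is there a universal bound on the scale needed to represent an integer-valued polymatroid on a Shannon-tight scenario?
\item In causal inference, restricted observations and conditional independence constraints occur together. Do theorem~\ref{main} and the classification in~\cite{KC} have a common generalization to that setting?
\end{enumerate}

\end{document}
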